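# Reinforcement learning with restricted moves converges to a single equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite game is played repeatedly by agents who see only their own payoffs, and who can change action only along the edges of a graph. For two players, Bravo and Faure designed a procedure whose empirical frequencies approach the *set* of Nash equilibria in zero-sum and potential games. We prove that the same procedure, run with regular cooling schedules, converges almost surely to a *single* Nash equilibrium in every potential game and every zero-sum polymatrix game. The number of players is arbitrary and no genericity is assumed. In the zero-sum case we identify the limit and give a rate. The inverse temperature may grow like $A\ln n$ whenever $A$ times the payoff range is below $1$, and this constant is optimal.

## 1. Introduction

The classical theorems on fictitious play say that the empirical frequencies approach the set of Nash equilibria. They are due to Robinson [23] for zero-sum games, to Monderer and Shapley [22] for potential games, and to Berger [6] for nondegenerate $2\times m$ games. They concern players who know their payoff function, observe their opponents, and may use any action at any stage.

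Much is known when players observe only their realized payoffs. At a fixed temperature, Leslie and Collins [19] and Coucheney, Gaujal and Mertikopoulos [9] obtain convergence to perturbed equilibria. Leonardos, Piliouras and Spendlove [18] do so for the associated differential equation in zero-sum polymatrix games. Exact equilibria are approached, as a set, by the procedure of Leslie and Collins [20]. Cohen, Héliou and Mertikopoulos [8] prove that exponential weights with vanishing exploration converge to an equilibrium in generic potential games. For two-player zero-sum games, Fiegel et al. [13] obtain optimal polynomial last-iterate rates. These works leave the moves unrestricted.

Restricted moves were studied by Benaïm and Raimond [5] under full information, and by Marden and Shamma [21] in terms of stochastic stability. The closest work to ours is that of Bravo and Faure [7], who combine restricted moves with payoff-based information. Their theorem concerns two players and inverse temperatures of order $o(\ln n)$, and it gives convergence to a set. They leave open whether the frequencies converge, and report a simulation suggesting that they may not.

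We keep their procedure and strengthen their theorem in three ways.

1. Play converges to one equilibrium, even when the equilibria form a continuum.
2. The number of players is arbitrary, in potential games and in zero-sum polymatrix games.
3. The inverse temperature may be of order $\ln n$, up to the optimal constant.

To our knowledge, convergence to a point in all potential games is new for this rule even when every move is allowed. Our zero-sum rate is exact for this rule, but it is logarithmic and does not compete with the rates of [13] for unrestricted play.

The proof has two ingredients. The first is an averaging estimate with polynomially small error, valid up to the critical constant. The second is a finite-length theorem for gradient flows of *time-dependent* functions. It is needed because the entropy term in the mean dynamics vanishes too slowly to be an integrable perturbation.

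Section 2 contains the model, the main theorem and three examples. Section 3 presents the deterministic tools, and Section 4 proves the theorem. The finite-length theorem and the noise estimates are proved in the Appendix.

## 2. The Model

### 2.1 Setting

Player $i\in\{1,\dots,N\}$ has a finite action set $S^i$ and a payoff function $G^i$ on $S=\prod_iS^i$, extended multilinearly to $\Delta=\prod_i\Delta(S^i)$. We identify $\sigma\in\Delta$ with a product measure on $S$, and write
$$U^i(\sigma)=G^i(\cdot,\sigma^{-i})\in\mathbb R^{S^i}.$$

We consider three classes of games.

- A game has a *potential* $\Phi$ if, for each $i$, the function $G^i-\Phi$ does not depend on $s^i$.
- A game is *zero-sum polymatrix* if $G^i(s)=\sum_{j\ne i}G^{ij}(s^i,s^j)$ and $\sum_iG^i\equiv0$. This includes all two-player zero-sum games.
- A two-player game is *nondegenerate* if no mixed action with support of size $k$ has more than $k$ pure best replies. Such a game has finitely many equilibria [24].

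### 2.2 Payoff-based Markovian procedure

The moves open to player $i$ are described by a stochastic matrix $M_0^i$ on $S^i$. We assume:

**(H0)** Each $M_0^i$ is irreducible, aperiodic, and reversible with respect to its invariant law $\pi_0^i$.

For $y\in\mathbb R^{S^i}$, define a stochastic matrix $M^i[y]$ and a law $\pi^i[y]$ by
$$M^i[y](s,r)=M_0^i(s,r)e^{-(y(s)-y(r))_+}\quad(r\ne s),\qquad \pi^i[y](s)=\frac{\pi_0^i(s)e^{y(s)}}{\sum_r\pi_0^i(r)e^{y(r)}}.$$
The matrix $M^i[y]$ is reversible with respect to $\pi^i[y]$.

Player $i$ has a deterministic schedule $\beta_n^i\ge0$ and a vector of payoff estimates $R_n^i\in\mathbb R^{S^i}$. Put $y_n^i=\beta_n^iR_n^i$ and $\pi_n^i=\pi^i[y_n^i]$. The initial data $s_1,R_1$ are fixed, and $\mathcal F_n$ denotes the history up to stage $n$.

**Definition 2.1** ([7]). Given $\mathcal F_n$, the players independently draw $s_{n+1}^i$ from $M^i[y_n^i](s_n^i,\cdot)$. Player $i$ then observes $g_{n+1}^i=G^i(s_{n+1})$ and sets
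$$R_{n+1}^i(s)=R_n^i(s)+\min\Big\{1,\frac1{(n+1)\pi_n^i(s)}\Big\}\big(g_{n+1}^i-R_n^i(s)\big)\mathbf 1_{\{s_{n+1}^i=s\}}.$$

The empirical frequencies are $v_n^i=\frac1n\sum_{m\le n}\delta_{s_m^i}$. We write $v_n$ and $\pi_n$ for the corresponding profiles.

### 2.3 Main result

Let $\omega^i>0$ be the length of an interval containing the values of $G^i$ and the entries of $R_1^i$. The entries of $R_n^i$ never leave this interval. We use two conditions on the schedules.

**(H1)** For each $i$,
$$\beta_n^i\to\infty,\qquad \sum_{m=n}^{2n}|\beta_{m+1}^i-\beta_m^i|=O(\ln n),\qquad \limsup_n\frac{\omega^i\beta_n^i}{\ln n}<1.$$

**(H2)** For large $n$, the ratios $\beta_n^i/\beta_n^j$ are bounded, and $\beta_n^i=b^i(\ln n)$ with $b^i$ definable.

Definability is recalled in Section 3.1. It holds for any function written with arithmetic operations, $\exp$ and $\ln$. Thus $\beta_n^i=A^i\ln n$ satisfies both conditions when $0<A^i\omega^i<1$. The choice $\beta_n^i=\sqrt{\ln n}$ satisfies them in every game.

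Let $H^i(p)=\mathrm{KL}(p\,|\,\pi_0^i)$ be the relative entropy, and let $c^i=-\ln\min_s\pi_0^i(s)$. Under (H1) and (H2), the limits $w^i=\lim_n\beta_n^1/\beta_n^i$ exist and are positive.

**Theorem 2.2.** *Assume (H0) and (H1). The following statements hold almost surely.*

**(a)** *In a zero-sum polymatrix game, under (H2), $\pi_n$ and $v_n$ converge to the unique Nash equilibrium $\sigma_*$ that minimizes $\sum_iw^iH^i(\sigma^i)$ among all equilibria. Moreover, for some $\kappa>0$,*
$$\sum_i\Big(\max_sG^i(s,v_n^{-i})-G^i(v_n)\Big)\le\sum_i\frac{c^i}{\beta_n^i}+O(n^{-\kappa}).\tag{2.1}$$

**(b)** *In a potential game, under (H2), $\pi_n$ and $v_n$ converge to the same Nash equilibrium $\sigma_*$, which may be random.*

*In cases (a) and (b), the joint empirical law $\frac1n\sum_{m\le n}\delta_{s_m}$ converges to the product measure $\sigma_*$, and the average payoff of each player $i$ converges to $G^i(\sigma_*)$.*

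**(c)** *In a nondegenerate $2\times m$ game, $v_n$ converges to a Nash equilibrium.*

**(d)** *In any two-player game, the limit set of $(v_n)$ is internally chain transitive for the best-response dynamics*
$$\dot\sigma\in\mathrm{BR}(\sigma)-\sigma.\tag{BRD}$$

**Comments on the result.** Part (d) extends to (H1) the general theorem from which Bravo and Faure derive convergence to the set of equilibria. Parts (a) and (b) also cover the weighted versions of the two classes. Indeed, multiplying $G^i$ and $R_1^i$ by a positive constant, and dividing $\beta_n^i$ by it, does not affect play.

The order of (2.1) is exact. Suppose that $\sigma_*^i$ has full support. By (4.1) below, $\beta_n^iU^i(v_n)=\ln(\pi_n^i/\pi_0^i)+o(1)$ up to a constant vector. Hence $\beta_n^i$ times the $i$-th term on the left of (2.1) tends to
$$\max_s\ln\big(\sigma_*^i(s)/\pi_0^i(s)\big)-H^i(\sigma_*^i),$$
which is positive unless $\sigma_*^i=\pi_0^i$.

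**Comments on the assumptions.** Aperiodicity and the bound on the variation of $\beta^i$ are not stated in [7]. The first cannot be dropped, as Example 3 shows. The second is weaker than the bound $\beta_{n+1}^i-\beta_n^i=O(1/n)$ used in the proofs there.

The $2\times m$ statement of [7] does not mention nondegeneracy, but it rests on Berger's theorem [6], which assumes it. For degenerate $2\times m$ games outside the classes (a) and (b), we claim only (d).

### 2.4 Examples

**Example 1: a continuum of equilibria.** In the $3\times3$ game $\mathcal G'$ of [7], the equilibria form two segments with a common endpoint. This is the game whose simulation suggested non-convergence. By (b), the frequencies and both average payoffs converge under (H0)–(H2).

**Example 2: the constant $1$ is optimal.** We use the classical trap of simulated annealing [14]. Player 1 moves on the path $1-2-3$, with $M_0^1(1,2)=1/2$. Let $G^1(s)=-G^2(s)=u(s^1)$, where $u=(1-\delta,0,1)$. This game is both zero-sum and potential, and player 1 uses action 3 in every equilibrium.

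Take $s_1^1=1$ and $R_1^1=u$, so that $\omega^1=1$ and $R_n^1\equiv u$. Given $A>1$, let $\beta_n^1=A\ln n$ and choose $\delta>0$ with $A(1-\delta)>1$. Player 1 then stays at action 1 forever with probability
$$\prod_{n\ge1}\big(1-\tfrac12n^{-A(1-\delta)}\big)>0.$$
We do not settle the case where the upper limit in (H1) equals $1$.

A variant stated without proof in [7] allows $\beta_n^i\le A^i\ln n$ when $2A^i\tilde\omega^i<1$, where $\tilde\omega^i$ measures only the dependence of $G^i$ on the opponent's action. Here $\tilde\omega^1=0$, so that quantity cannot replace $\omega^i$.

**Example 3: periodic exploration.** Each of two players has two actions, and $M_0^i$ exchanges them. Let
$$G^1=-G^2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad R_1=0,\qquad s_1=(1,1).$$
Play alternates between $(1,1)$ and $(2,2)$, and the estimates remain zero. Thus $v_n^i\to(1/2,1/2)$, although action 1 is strictly dominant for both players.

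## 3. Preliminaries to the proof, related work

### 3.1 A general framework

A set or map is *definable* if it can be described by a first-order formula over $(\mathbb R,+,\cdot,<,\exp)$ with real parameters. Suprema, limits and derivatives of definable functions are definable. Wilkie [25] proved that this structure is o-minimal, which gives the following facts [12].

**(D1) Monotonicity.** For each $k$, a definable function on a half-line is $C^k$ and monotone near $+\infty$. Consequently, a bounded definable curve $z(t)$ has finite length near $+\infty$, and $t\dot z(t)\to0$.

**(D2) Choice.** A definable family of nonempty sets has a definable selection.

**(D3) Cell decomposition.** Let $W$ be a definable set of pairs $(r,t)\in\mathbb R^2$ that is bounded in $r$ for each $t$. For large $t$, it is a finite disjoint union of *graphs* $\{r=c(t)\}$ and *bands* $\{c_-(t)<r<c_+(t)\}$, where $c,c_\pm$ are definable and $C^1$. The partition can be chosen compatible with finitely many given definable subsets, and so that finitely many given definable maps are $C^1$ on each band.

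We call *gauge* a positive definable function of $t$ that is integrable near $+\infty$. Gradients are taken in the space variable.

**Theorem 3.1.** *Let $\Omega\subset\mathbb R^d$ be bounded, open and definable. Let $F:\Omega\times(t_0,\infty)\to\mathbb R$ be definable and $C^1$, with $F(\cdot,t)$ bounded for each $t$. Suppose that a locally Lipschitz curve $x(t)\in\Omega$ satisfies*
$$\dot x=-B(t)\nabla F(x,t)+e(t)\quad\text{a.e.},$$
*where $B(t)$ is symmetric with eigenvalues in a fixed interval $[1,C]$, and $|e(t)|\le\eta_0(t)$ for a gauge $\eta_0$. Then $x$ has finite length near $+\infty$. In particular, it converges.*

The proof is in Appendix A.1. For autonomous gradient flows, this is the theorem of Łojasiewicz in the form given by Kurdyka [16]. We use Kurdyka's idea of selecting a point of nearly minimal slope on each level set. We control the motion of the level sets in the spirit of Daniilidis and Drusvyatskiy [10]. A related result of Do, Jentzen and Kuckuck [11] gives finite spherical length for trajectories of autonomous definable gradient flows. We do not use it.

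Under (H1) and (H2), fact (D1) shows that $b^i$ eventually increases to infinity, that $b^i(t)=O(t)$, that $\dot b^i$ is bounded, and that $b^1/b^i\to w^i$. We set
$$\theta^i(t)=\frac1{b^i(t)}\Big(1-\frac{\dot b^i(t)}{b^i(t)}\Big).$$
This function is definable, it is eventually positive and $C^1$, and $b^i\theta^i\to1$.

### 3.2 Best-response dynamics

Parts (c) and (d) use two results of Benaïm, Hofbauer and Sorin [4], to which we refer for the notion of an internally chain transitive (ICT) set.

**(B1)** ([4, Theorem 3.6]; see also [20].) Suppose that $u_{n+1}=u_n+(\alpha_{n+1}-u_n)/(n+1)$ with $u_n,\alpha_n\in\Delta$. If the distance from $(u_n,\alpha_{n+1})$ to the graph of $\mathrm{BR}$ tends to zero, then the limit set of $(u_n)$ is ICT for (BRD).

**(B2)** ([4, Proposition 3.27].) Let $E$ be continuous and nonincreasing along solutions of (BRD). Suppose that $E(\sigma(t))<E(\sigma(0))$ for all $t>0$ whenever $\sigma(0)$ lies outside a set $\Lambda$. If $E(\Lambda)$ has empty interior, then every ICT set is contained in $\Lambda$.

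## 4. Proof of the main result

We first establish a statement that holds in all games.

**Theorem 4.1.** *Under (H0) and (H1), there is $\kappa\in(0,1)$ such that, almost surely,*
$$\frac1n\sum_{m\le n}(\delta_{s_m}-\pi_m)=O(n^{-\kappa})\ \text{ in }\mathbb R^S,\qquad R_n^i=\frac1n\sum_{m\le n}U^i(\pi_m)+O(n^{-\kappa}).\tag{4.1}$$
*If (H2) also holds, there are locally Lipschitz curves $y^i(t)=O(t)$ such that $y^i(\ln n)=y_n^i+O(n^{-\kappa}\ln n)$ and, with $p^i(t)=\pi^i[y^i(t)]$,*
$$\dot y^i=b^i\big(U^i(p)-\theta^iy^i+O(te^{-\kappa t})\big)\quad\text{for a.e. large }t.\tag{4.2}$$

Equation (4.2) is a time-dependent version of the smooth $Q$-learning dynamics of [19, 9].

### 4.1 Proof of Theorem 4.1

Proposition A.5 states that, almost surely, for every $z\in S$ and every $i$,
$$\sum_{m<n}\big(\mathbf 1_{\{s_{m+1}=z\}}-\pi_m(z)\big)=O(n^{1-\kappa}),\qquad \sum_{m<n}\frac{\mathbf 1_{\{s_{m+1}=z\}}-\pi_m(z)}{\pi_m^i(z^i)}=O(n^{1-\kappa}).\tag{4.3}$$
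The first estimate gives the first half of (4.1).

Fix $i$ and $s\in S^i$, and put $\xi_m=\mathbf 1_{\{s_{m+1}^i=s\}}/\pi_m^i(s)$. Since $\pi_m^i(s)\ge\pi_0^i(s)e^{-\omega^i\beta_m^i}$, condition (H1) gives $(m+1)\pi_m^i(s)>1$ for large $m$. The updating rule then reads
$$(m+1)R_{m+1}^i(s)-mR_m^i(s)=\xi_mg_{m+1}^i-(\xi_m-1)R_m^i(s).\tag{4.4}$$
Sum the second estimate in (4.3) over the profiles with $z^i=s$, first with weights $G^i(z)$ and then with weights $1$. We obtain
$$\sum_{m<n}\big(\xi_mg_{m+1}^i-G^i(s,\pi_m^{-i})\big)=O(n^{1-\kappa}),\qquad\sum_{m<n}(\xi_m-1)=O(n^{1-\kappa}).$$
In particular,
$$\sum_{m=n}^{2n}|R_{m+1}^i(s)-R_m^i(s)|\le\frac{\omega^i}n\sum_{m=n}^{2n}\xi_m=O(1).$$
Summation by parts on dyadic blocks now gives $\sum_{m<n}(\xi_m-1)R_m^i(s)=O(n^{1-\kappa})$. Summing (4.4) completes the proof of (4.1).

Under (H2), define
$$r^i(t)=e^{-t}\int_0^{e^t}U^i(\pi_{\lceil u\rceil})\,du,\qquad y^i(t)=b^i(t)r^i(t).$$
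For $n=\lceil e^t\rceil$, (4.1) gives $r^i(t)=R_n^i+O(e^{-\kappa t})$. As $\dot b^i$ is bounded, both $y^i(t)-y_n^i$ and $p(t)-\pi_n$ are $O(te^{-\kappa t})$. Therefore
$$\dot r^i=U^i(\pi_n)-r^i=U^i(p)-r^i+O(te^{-\kappa t}),$$
and (4.2) follows by the product rule. ∎

### 4.2 Proof of Theorem 2.2

We work on the event where the conclusions of Theorem 4.1 hold. If $p=\pi^i[y]$, then
$$\langle p,y\rangle-H^i(p)=\ln\sum_s\pi_0^i(s)e^{y(s)}\ge\max_sy(s)-c^i.\tag{4.5}$$
Since $H^i\ge0$, it follows that
$$\langle\pi_n^i,R_n^i\rangle\ge\max_sR_n^i(s)-c^i/\beta_n^i.\tag{4.6}$$

Suppose that $p(t)$ converges to some $\sigma_*$. Then $\pi_n\to\sigma_*$. By (4.1), the joint empirical law tends to $\sigma_*$, which gives the convergence of $v_n$ and of the average payoffs. Also $R_n^i\to U^i(\sigma_*)$, so (4.6) shows that $\sigma_*$ is a Nash equilibrium. In (a) and (b), the main task is thus to prove that $p(t)$ converges.

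**Zero-sum polymatrix games.** For all $p,q\in\Delta$,
$$\sum_i\langle p^i-q^i,U^i(p)-U^i(q)\rangle=0.\tag{4.7}$$
Indeed, the left side is the coefficient of $\lambda^2$ in $\sum_iG^i(q+\lambda(p-q))$, which vanishes identically.

We adapt the entropy computation of [18] to a moving target, as is usual for vanishing regularizations [2]. By Brouwer's theorem and (D2), there is a definable curve $q(t)\in\Delta$ such that
$$q^i=\pi^i[z^i],\qquad z^i=U^i(q)/\theta^i.$$
We have $z^i=O(t)$. By (D1), $q(t)$ converges to some $\sigma_*$ and $\dot q=o(1/t)$.

Let $K^i=\mathrm{KL}(q^i\,|\,p^i)$. By (4.2),
$$\begin{aligned}\dot K^i&=\langle\dot q^i,z^i-y^i\rangle+\langle p^i-q^i,\dot y^i\rangle\\&=b^i\langle p^i-q^i,U^i(p)-U^i(q)\rangle-b^i\theta^i\langle p^i-q^i,y^i-z^i\rangle+o(1).\end{aligned}$$
The last scalar product equals $K^i+\mathrm{KL}(p^i\,|\,q^i)$, so it is at least $K^i$.

Put $V=\sum_i(b^1/b^i)K^i$. The logarithmic derivative of $b^1/b^i$ tends to zero, so (4.7) gives $\dot V\le-V/2+o(1)$ for large $t$. Hence $V\to0$, and $p(t)\to\sigma_*$ by Pinsker's inequality.

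We next identify the limit. By (4.7), a profile $\sigma$ is an equilibrium if and only if $\sum_i\langle\sigma^i-\tau^i,U^i(\tau)\rangle\ge0$ for all $\tau\in\Delta$. The equilibria therefore form a convex set. For any equilibrium $\sigma$, convexity of $H^i$ gives
$$\sum_i\theta^i\big(H^i(\sigma^i)-H^i(q^i)\big)\ge\sum_i\theta^i\langle\sigma^i-q^i,z^i\rangle=\sum_i\langle\sigma^i-q^i,U^i(q)\rangle\ge0.$$
Multiply by $b^1$ and let $t\to\infty$. This shows that $\sigma_*$ minimizes $\sum_iw^iH^i$ among equilibria. The minimizer is unique by strict convexity.

For the rate we use the potential function of continuous-time regret analysis [3, 17],
$$L^i=\frac1{b^i}\ln\sum_s\pi_0^i(s)e^{y^i(s)}.$$
By (4.2) and the identity in (4.5),
$$\dot L^i=G^i(p)-L^i-\theta^iH^i(p^i)+O(te^{-\kappa t}).$$
Summing over $i$ and integrating gives $\sum_iL^i\le O(te^{-\kappa t})$. Since $U^i$ is linear in a polymatrix game, Theorem 4.1 gives $y^i(\ln n)/\beta_n^i=U^i(v_n)+O(n^{-\kappa}\ln n)$. The inequality in (4.5) and the identity $\sum_iG^i(v_n)=0$ now yield (2.1), with a smaller $\kappa$.

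**Potential games.** We use the square-root coordinates of replicator theory [1], namely $x^i(s)=\sqrt{p^i(s)}$. Let $d=\sum_i|S^i|$ and $\Omega=(0,2)^d$. For $x\in\Omega$, define $P(x)\in\Delta$ by
$$P^i(x)(s)=\frac{x^i(s)^2}{\sum_rx^i(r)^2}.$$
Put $b=\min_ib^i$ and
$$F(x,t)=\frac{b(t)}4\Big(\sum_i\theta^i(t)H^i(P^i(x))-\Phi(P(x))\Big).$$
For large $t$, this function is definable, $C^1$, and bounded in $x$.

Let $u^i=U^i(p)-\theta^iy^i$. This vector differs from $\Phi(\cdot,p^{-i})-\theta^i\ln(p^i/\pi_0^i)$ by a constant vector. At $x=\sqrt p$, we have $\partial P^i(r)/\partial x^i(s)=2x^i(s)(\mathbf 1_{\{r=s\}}-p^i(r))$. Hence
$$\frac{\partial F}{\partial x^i(s)}=-\frac b2\,x^i(s)\big(u^i(s)-\langle p^i,u^i\rangle\big).$$
Combining this with (4.2), we obtain
$$\dot x^i(s)=\frac12x^i(s)\big(\dot y^i(s)-\langle p^i,\dot y^i\rangle\big)=-\frac{b^i}b\,\frac{\partial F}{\partial x^i(s)}+O(t^2e^{-\kappa t}).$$
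The ratios $b^i/b$ lie in a fixed interval $[1,C]$, and the error is eventually smaller than $t^{-2}$. Theorem 3.1 applies to each sample path. Thus $x(t)$ converges, and so does $p(t)$.

**Two-player games.** Let $u_n^i=\frac1n\sum_{m\le n}\pi_m^i$. With two players $U^i$ is linear, so (4.1) gives $v_n-u_n\to0$ and $R_n^i-U^i(u_n)\to0$. By (4.6), every limit point of $(u_n,\pi_{n+1})$ belongs to the graph of $\mathrm{BR}$. Part (d) follows from (B1).

**$2\times m$ games.** Like Berger [6], we reduce the dynamics to the plane. Let $S^1=\{1,2\}$, and set
$$a=\sigma^1(1),\qquad w=G^1(1,\sigma^2)-G^1(2,\sigma^2),\qquad\rho=w_+-aw.$$
Then $\rho\ge0$, with equality exactly when $\sigma^1$ is a best reply to $\sigma^2$.

Let $X$ consist of $0$, $1$ and the kinks of $a\mapsto\max_rG^2(\sigma^1,r)$. On each component of $[0,1]\setminus X$, player 2 has a unique best reply $r$, since otherwise nondegeneracy would fail at an endpoint. On that component put $k(a)=G^1(1,r)-G^1(2,r)$, which is nonzero by nondegeneracy. Define
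$$K(a)=\int_0^ak,\qquad E=\rho-K(a).$$

Along a solution of (BRD), we have $\dot aw=\rho$ and $\dot\rho=\dot a\dot w-\rho$ almost everywhere. When $a\notin X$, we have $\dot w=k(a)-w$. At almost every time when $a\in X$, we have $\dot a=0$ and hence $\rho=0$. In both cases,
$$\dot E=-2\rho\quad\text{a.e.}$$

Suppose that $E$ is constant on $[0,t]$ for some $t>0$. On this interval $\rho\equiv0$ and $K(a)$ is constant, so $a$ is constant. If $a\notin X$, then $\rho\equiv0$ forces $w\equiv0$, which contradicts $\dot w=k(a)-w$. So (B2) applies with $\Lambda=\{\rho=0,\ a\in X\}$, on which $E$ takes finitely many values.

The limit set of $(v_n)$ is connected and, by (d), contained in $\Lambda$. Thus $v_n^1$ converges, and player 1 is best replying at every limit point. By (4.1) and (4.6), $\pi_n^2$ concentrates on the best replies to $\lim v_n^1$, and therefore so does $v_n^2$. The limit set is then a connected subset of the finite set of equilibria, so it is a point. ∎

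## Appendix

### A.1 A general result

We prove Theorem 3.1. Statements in this subsection are meant for large $t$, and the threshold is raised only finitely many times.

**Lemma A.1.** *Let $k\ge0$ be definable on a definable set $A\subset\mathbb R^l\times\mathbb R$. Suppose that $k(z(t),t)$ is integrable near $+\infty$ for every definable curve with $(z(t),t)\in A$. Then $k(z,t)\le\eta(t)$ on $A$ for some gauge $\eta$.*

*Proof.* The fibres of $A$ are either eventually empty, in which case there is nothing to prove, or eventually nonempty. In the second case let $\bar k(t)=\sup_zk(z,t)$. By (D2), there is a definable curve with $k(z(t),t)\ge\min\{1,\bar k(t)/2\}$. This minimum is thus integrable, so it tends to zero by (D1). Take $\eta=\bar k+t^{-2}$. ∎

*Proof of Theorem 3.1.* Put $u(t)=F(x(t),t)$ and $g(t)=|\nabla F(x(t),t)|$. The hypotheses give
$$\langle\nabla F,\dot x\rangle\le-g^2+\eta_0g,\qquad|\dot x|\le Cg+\eta_0.\tag{A.1}$$
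It is enough to show that $g$ is integrable. We shall partition $W=\{(r,t):r\in F(\Omega,t)\}$ into finitely many graphs and bands. For each piece, we bound the integral of $g$ over the times when $(u(t),t)$ lies in that piece.

*Step 1: graphs.* Let $c$ be a definable function. Along a definable curve with $F(z(t),t)=c(t)$, we have
$$|\partial_tF-\dot c|\le|\nabla F|\,|\dot z|,$$
and $|\dot z|$ is integrable. By Lemma A.1, there is a gauge $\eta_c$ such that $|\partial_tF-\dot c|\le\eta_c|\nabla F|$ wherever $F=c$ and $\nabla F\ne0$.

At almost every time when $u=c$, we have $\dot u=\dot c$. At such a time, either $g=0$ or $0\le-g^2+(\eta_0+\eta_c)g$ by (A.1). Hence $g\le\eta_0+\eta_c$ almost everywhere on $\{u=c\}$.

*Step 2: reparametrizing the levels.* On $W$, put
$$\mu(r,t)=\max\Big\{\eta_0(t),\ \inf\{|\nabla F(z,t)|:F(z,t)=r\}\Big\}>0.$$
By (D2), choose a definable map $\zeta:W\to\Omega$ with $F(\zeta(r,t),t)=r$ and $|\nabla F(\zeta(r,t),t)|\le2\mu(r,t)$. Partition $W$ so that $\zeta$ is $C^1$ on each band. Differentiating in $r$ gives $|\partial_r\zeta|\ge1/(2\mu)$.

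After refining the partition, each band therefore carries a bounded, definable, $C^1$ function $\varphi$ with
$$\varphi_r\ge1/\mu.\tag{A.2}$$
Namely, $\varphi$ is one coordinate of $\zeta$ multiplied by $\pm2\sqrt d$.

Fix such a band. On its preimage, let $\Theta(z,t)=\varphi(F(z,t),t)$. Along a definable curve,
$$\frac{|\partial_t\Theta|}{1+|\nabla\Theta|}\le\Big|\frac d{dt}\Theta(z(t),t)\Big|+|\dot z|.$$
The right side is integrable by (D1), since $\Theta$ and $z$ are bounded. Lemma A.1 provides a gauge $\eta_1$ with $|\partial_t\Theta|\le\eta_1(1+|\nabla\Theta|)$. While $(u(t),t)$ is in the band, (A.1) therefore gives
$$\frac d{dt}\varphi(u(t),t)\le-\varphi_r\,g\,(g-\eta/2)+\eta_1,\qquad\text{where }\eta=2(\eta_0+\eta_1).\tag{A.3}$$

*Step 3: truncating the slope.* The right side of (A.3) may be large when $g<\eta/2$, so we cap $\varphi_r$. Divide the band into graphs and sub-bands so that, on each sub-band, either $\varphi_r\le1/\eta$ throughout or $\varphi_r>1/\eta$ throughout. On a sub-band $\{c_-<r<c_+\}$, set
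$$\psi(r,t)=\int_{c_-(t)}^r\min\{\varphi_r(r',t),1/\eta(t)\}\,dr'.$$
This function is either $\varphi(r,t)-\varphi(c_-(t)^+,t)$ or $(r-c_-(t))/\eta(t)$, so it is definable and $C^1$. It is bounded because $\varphi$ is.

Let $\lambda=\psi_r/\varphi_r\in(0,1]$. Along a definable curve $r(t)$ in the sub-band,
$$\psi_t-\lambda\varphi_t=\frac d{dt}\psi(r(t),t)-\lambda\frac d{dt}\varphi(r(t),t),$$
which is absolutely integrable. By Lemma A.1, $|\psi_t-\lambda\varphi_t|\le\eta_2$ for a gauge $\eta_2$.

Let $O=\{t:c_-(t)<u(t)<c_+(t)\}$. Multiplying (A.3) by $\lambda$, we obtain almost everywhere on $O$
$$\frac d{dt}\psi(u(t),t)\le-\psi_r\,g\,(g-\eta/2)+\eta_1+\eta_2.$$
If $g\ge\eta$, then $g\ge\mu(u(t),t)$, and (A.2) gives $\psi_rg\ge1$. If $g<\eta$, then $\psi_rg\le1$. In either case,
$$\frac d{dt}\psi(u(t),t)\le-g/2+\eta+\eta_1+\eta_2.\tag{A.4}$$

*Step 4: summing over the visits.* Let $\bar\psi(t)=\psi(c_+(t)^-,t)$, a bounded definable function. Define
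$$\Psi(t)=\begin{cases}0&\text{if }u(t)\le c_-(t),\\ \psi(u(t),t)&\text{if }t\in O,\\ \bar\psi(t)&\text{if }u(t)\ge c_+(t).\end{cases}$$
The bound $0<\psi_r\le1/\eta$ makes $\Psi$ continuous. On $O$ we have
$$|\dot\Psi|\le(g/\eta)(|\dot x|+\eta_1)+\eta_1+\eta_2,$$
which is essentially bounded on compact time intervals. Near any given time, one of $\Psi$ and $\Psi-\bar\psi$ vanishes off $O$. Hence $\Psi$ is locally Lipschitz, and (A.4) gives
$$\dot\Psi\le-\tfrac12g\mathbf 1_O+\eta+\eta_1+\eta_2+|\bar\psi'|\quad\text{a.e.}$$
Since $\Psi\ge0$ and the last four terms are integrable, $\int_Og<\infty$. Step 1 covers all the remaining pieces of $W$. ∎

### A.2 Stability of the Markov chains

From now on, $c$ and $C$ denote positive constants that do not depend on $y$, $\varepsilon$, $K$ or $n$. We write $\operatorname{osc}y=\max y-\min y$, and $\|\cdot\|$ is the supremum norm.

**Lemma A.2.** *Every eigenvalue $\lambda$ of $M^i[y]$ satisfies $1-|\lambda|\ge c(1-\lambda)$.*

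*Proof.* The eigenvalues are real, so it suffices to keep them away from $-1$. If this fails, a sequence $M^i[y_k]$ converges to a stochastic matrix $M_*$ with eigenvalue $-1$. Then $M_*$ has a periodic recurrent class, on which its diagonal vanishes.

Off the diagonal we have $M_*\le M_0^i$, so the two matrices have the same rows on that class. By irreducibility the class is all of $S^i$. Thus $M_*=M_0^i$, which contradicts aperiodicity. ∎

The next lemma uses a path bound of the kind found in [15]. Applying it to each eigenvector avoids paying separately for slow mixing and for small stationary probabilities.

**Lemma A.3.** *Let $d_k^i(y)=\max_{s,r}\big|M^i[y]^k(s,r)/\pi^i[y](r)-1\big|$. Then $\sum_{k\ge0}d_k^i(y)\le Ce^{\operatorname{osc}y}$.*

*Proof.* Write $M=M^i[y]$ and $\pi=\pi^i[y]$. Let $(e_l)$ be an orthonormal eigenbasis of the mean-zero subspace of $L^2(\pi)$, with eigenvalues $\lambda_l$.

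Every edge $\{s,r\}$ of the graph of $M_0^i$ satisfies $\pi(s)M(s,r)\ge ce^{-\operatorname{osc}y}$. Apply the Cauchy–Schwarz inequality along a simple path from a maximizer of $e_l$ to a minimizer. This gives
$$\|e_l\|^2\le(\operatorname{osc}e_l)^2\le Ce^{\operatorname{osc}y}\cdot\frac12\sum_{s,r}\pi(s)M(s,r)(e_l(s)-e_l(r))^2=Ce^{\operatorname{osc}y}(1-\lambda_l).$$
Since $M^k(s,r)/\pi(r)-1=\sum_l\lambda_l^ke_l(s)e_l(r)$, the sum to be estimated is at most $\sum_l\|e_l\|^2/(1-|\lambda_l|)$. Lemma A.2 completes the proof. ∎

For a profile $y=(y^i)_i$, let $M[y]=\bigotimes_iM^i[y^i]$ and $\pi[y]=\bigotimes_i\pi^i[y^i]$. Consider the finitely many functions on $S$
$$f^{0,z}[y]=\mathbf 1_{\{z\}},\qquad f^{i,z}[y]=\frac{\mathbf 1_{\{z\}}}{\pi^i[y^i](z^i)}\qquad(z\in S,\ 1\le i\le N).$$
For any one of them, denoted by $f$, and for $\varepsilon\in(0,1/2]$, put
$$h[y]=\sum_{k\ge0}(1-\varepsilon)^kM[y]^kf[y].$$
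Thus $h=f+(1-\varepsilon)Mh$.

**Lemma A.4.** *Let $1\le K\le1/\varepsilon$. On the convex set $\{y:\operatorname{osc}y^i\le\ln K\text{ for all }i\}$:*

*(i) $\|\varepsilon h-\pi f\|\le C\varepsilon K$ and $0\le f\le h\le C/\varepsilon$;*

*(ii) $f$, $h$ and $Mh$ are $(C/\varepsilon)$-Lipschitz functions of $y$.*

*Proof.* (i) The product structure gives $\|M^kf-\pi f\|\le\sum_jd_k^j(y^j)$. Apply Lemma A.3 and note that $\pi f\le1$.

(ii) Move $y$ along a segment at unit speed, and denote derivatives, which exist almost everywhere, by a prime. Let $\tilde M=\bigotimes_i\frac12(I+M^i)$. Introduce the symmetric conductances
$$\gamma(u,w)=\pi(u)M(u,w),\qquad\tilde\gamma(u,w)=\pi(u)\tilde M(u,w),$$
and let $\mathcal E$ and $\tilde{\mathcal E}$ be their Dirichlet forms. Entrywise, $|(M^i)'|\le2(I+M^i)$. Together with the formula for $\pi$, this gives
$$|\gamma'|\le C\tilde\gamma,\qquad|\pi'|\le C\pi,\qquad|f'|\le Cf.$$

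We also have $\tilde{\mathcal E}\le C\mathcal E$ as quadratic forms. Indeed, $M$ and $\tilde M$ share an eigenbasis, and if $\lambda_i$ is an eigenvalue of $M^i$ for each $i$, Lemma A.2 gives
$$1-\prod_i\frac{1+\lambda_i}2\le C\sum_i(1-|\lambda_i|)\le CN\Big(1-\prod_i\lambda_i\Big).$$

Consider the bilinear form
$$\mathfrak a(\phi,\chi)=\langle\phi,\chi-(1-\varepsilon)M\chi\rangle_\pi=\varepsilon\langle\phi,\chi\rangle_\pi+(1-\varepsilon)\mathcal E(\phi,\chi).$$
Its Green function $\Gamma_x(u)=\sum_k(1-\varepsilon)^kM^k(x,u)/\pi(u)$ is nonnegative and symmetric in $x$ and $u$. It satisfies $\mathfrak a(\Gamma_x,\chi)=\chi(x)$ and $\varepsilon\langle\Gamma_x,1\rangle_\pi=1$.

Differentiate the identity $\mathfrak a(\phi,h)=\langle\phi,f\rangle_\pi$ with $\phi$ fixed, and then take $\phi=\Gamma_x$. We obtain
$$\begin{aligned}h'(x)={}&\sum_u\Gamma_x(u)\big[(\pi f)'(u)-\varepsilon\pi'(u)h(u)\big]\\&-\frac{1-\varepsilon}2\sum_{u,w}\gamma'(u,w)\big(\Gamma_x(u)-\Gamma_x(w)\big)\big(h(u)-h(w)\big),\end{aligned}$$
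where $(\pi f)'(u)$ is the derivative of $\pi(u)f(u)$. The first sum is at most $C\|h\|$ in absolute value.

For the second sum, fix $u\ne w$ and let $\chi=\Gamma_u-\Gamma_w$. This function is nonzero and has mean zero. Moreover, $\chi-(1-\varepsilon)M\chi$ is positive only at $u$ and negative only at $w$. So $\chi$ attains its positive maximum at $u$ and its negative minimum at $w$. Now
$$\chi(u)-\chi(w)=\mathfrak a(\chi,\chi)\ge c\,\tilde{\mathcal E}(\chi,\chi)\ge c\,\tilde\gamma(u,w)\big(\chi(u)-\chi(w)\big)^2.$$
It follows that
$$\tilde\gamma(u,w)\,|\Gamma_x(u)-\Gamma_x(w)|=\tilde\gamma(u,w)\,|\chi(x)|\le C.$$
Hence $\|h'\|\le C\|h\|\le C/\varepsilon$. Finally, $\|f'\|\le C/\varepsilon$ and $Mh=(h-f)/(1-\varepsilon)$. ∎

### A.3 Analysis of the noise sequences

We follow the Poisson-equation method of [5, 7], with the resolvent $h$ in place of the pseudo-inverse. To reach the critical constant, we bound the variation of $(y_m)$ and the martingale variance in expectation rather than in the worst case.

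**Proposition A.5.** *Under (H0) and (H1), there is $\kappa\in(0,1)$ such that (4.3) holds almost surely.*

*Proof.* By (H1), there is $a\in(0,1)$ such that $\operatorname{osc}y_m^i\le a\ln n$ for all large $n$ and all $m\in[n,2n]$. Fix $\alpha\in(a,1)$. We apply Lemma A.4 on this block, with $K=n^a$ and $\varepsilon=n^{-\alpha}$.

Write $f_m=f[y_m]$, $h_m=h[y_m]$ and $k_m=M[y_m]h_m$. The variables
$$D_{m+1}=h_m(s_{m+1})-k_m(s_m)$$
are martingale differences. Define
$$Y=\sum_{m=n}^{2n-1}\|y_{m+1}-y_m\|,\qquad Z=\sum_{m=n}^{2n-1}\sum_{i=1}^N\frac1{\pi_m^i(s_{m+1}^i)}=\sum_{i=1}^N\sum_{z\in S}\sum_{m=n}^{2n-1}f_m^{i,z}(s_{m+1}).$$
The updating rule and (H1) give
$$Y\le C(1+Z/n)\ln n.\tag{A.5}$$

*Step 1: decomposition.* We have $f_m=h_m-k_m+\varepsilon k_m$. By Lemma A.4(i),
$$\begin{aligned}f_m(s_{m+1})-\pi_mf_m={}&D_{m+1}+\big[k_m(s_m)-k_{m+1}(s_{m+1})\big]\\&+(k_{m+1}-k_m)(s_{m+1})+O(n^{a-\alpha}).\end{aligned}$$
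The bracket telescopes. Using Lemma A.4(ii) and (A.5), we obtain for $n<l\le2n$
$$\Big|\sum_{m=n}^{l-1}\big(f_m(s_{m+1})-\pi_mf_m-D_{m+1}\big)\Big|\le Cn^{1+a-\alpha}+Cn^\alpha(1+Z/n)\ln n.\tag{A.6}$$

*Step 2: first moments.* Take $l=2n$ in (A.6), sum over the functions $f^{i,z}$, and take expectations. Since $\pi_mf_m\le1$,
$$\mathbb EZ\le Cn+Cn^{\alpha-1}(\ln n)\,\mathbb EZ.$$
For fixed $n$ the variable $Z$ is bounded, so the last term can be absorbed when $n$ is large. Hence $\mathbb EZ\le Cn$ and $\mathbb EY\le C\ln n$.

*Step 3: variance.* The inequality $0\le h_m\le f_m+k_m$ and Lemma A.4 give, pointwise on $S$,
$$h_m^2\le k_m^2+Cn^\alpha f_m\le k_{m+1}^2+Cn^{2\alpha}\|y_{m+1}-y_m\|+Cn^\alpha f_m.$$
We also have $\mathbb ED_{m+1}^2=\mathbb E[h_m(s_{m+1})^2-k_m(s_m)^2]$ and $\sum_mf_m(s_{m+1})\le Z$. Telescoping again gives
$$\sum_{m=n}^{2n-1}\mathbb ED_{m+1}^2\le Cn^{2\alpha}(1+\mathbb EY)+Cn^\alpha\,\mathbb EZ\le Cn^{1+\alpha}.$$

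*Step 4: conclusion.* Let $2\kappa=\min\{\alpha-a,(1-\alpha)/2\}$. Doob's inequality and (A.6) yield
$$\mathbb E\max_{n<l\le2n}\Big|\sum_{m=n}^{l-1}\big(f_m(s_{m+1})-\pi_mf_m\big)\Big|\le Cn^{1-2\kappa}.$$
By Markov's inequality and the Borel–Cantelli lemma, almost surely this maximum is at most $n^{1-\kappa}$ for all large $n$ of the form $2^j$. Summing over dyadic blocks proves (4.3). ∎
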